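\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Pl}{\ensuremath{(P_\lambda)}}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title{\bf\Large A short proof of the a priori bounds for fully nonlinear equations with quadratic growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.} Nornberg and Sirakov proved that the solutions of the Dirichlet problem for
$$
-F(x,u,Du,D^2u)=\lambda c(x)u+\langle M(x)Du,Du\rangle+h(x),
$$
with $c\gneqq0$ and $0<\mu_1I\le M\le\mu_2I$, are uniformly bounded when $\lambda$ stays in a compact subset of $(0,\infty)$. We give a short proof. The lower bound follows by comparison with a linear function. For the upper bound we show that a solution with a large maximum $K$ stays within $C\sqrt K$ of $K$ away from the boundary, which is incompatible with a source term of order $K$. We use no boundary Harnack-type estimate and no V\'azquez maximum principle, and the domain need only be Lipschitz. We also give a short derivation of the multiplicity theorem of Nornberg and Sirakov from these bounds.}

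\section{Introduction}

We consider the Dirichlet problem
\begin{equation}\tag{$P_\lambda$}
\left\{
\begin{array}{rcll}
-F(x,u,Du,D^2u)&=&\lambda c(x)u+\langle M(x)Du,Du\rangle+h(x)&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge1$. The operator $F$ is uniformly elliptic and may be only measurable in $x$, the matrix $M$ is uniformly positive, and $c\gneqq0$.

The study of such equations goes back to \cite{KK,BMP}. For $\lambda\le0$ the problem is coercive, and its theory in nondivergence form is due to Sirakov \cite{S1}. For $\lambda>0$ uniqueness is lost. This was shown for the Laplacian in \cite{JS,ACJT}, and the solution set was studied further in \cite{DJ,So,DFJ}. Nornberg and Sirakov \cite{NS} reached general fully nonlinear operators. Their central result, on which their multiplicity statements rest, is an a priori bound in $L^\infty$.

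The proof in \cite{NS} has two parts. For the lower bound, one takes the supremum of a family of transformed subsolutions, estimates it near the boundary, and applies a V\'azquez type strong maximum principle. For the upper bound, one applies in turn three boundary estimates originating in \cite{S2}: a quantitative strong maximum principle, a weak Harnack inequality, and a local maximum principle with an unbounded zero order coefficient. This scheme was streamlined in \cite{S3,NSS}. Sirakov and Souplet \cite{SS} gave a short proof of the V\'azquez principle, which also covers unbounded coefficients. These are the simplest treatments we know, and they keep all four ingredients.

We show that none of the four is needed. The point is that the gradient term controls slopes: a right-hand side of size $K$ is balanced by a slope of size $\sqrt K$. Thus a solution cannot descend to a large depth $L$, since its slope would only allow a depth $C\sqrt L$. Likewise, a solution with a large maximum $K$ oscillates by at most $C\sqrt K$ on a fixed interior ball. But the term $\lambda cu$ forces it to oscillate there by a fixed multiple of $K$. To make this rigorous we quote two classical interior results: the Krylov--Safonov weak Harnack inequality, and the solvability of Pucci's equation in a ball.

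Several ideas are borrowed. The two exponential changes of unknown are those of \cite{S1,ACJT,NS}. Extending a truncated supersolution by a constant is classical, see \cite[Chapter 9]{GT}. Our chain of small balls is the device used in \cite{SS} to find the sharp constant in the Harnack inequality, and Proposition~\ref{flat} is a relative of that inequality. The differences are that our two exponentials do not coincide, and that the maximum point may approach the boundary. Barriers that exploit the gradient term, and solutions that blow up with a flat profile, are familiar from the ergodic problem for viscous Hamilton--Jacobi equations \cite{LL,P}.

Section~\ref{main} states the results and Section~\ref{prel} collects the tools. Section~\ref{bounds} proves the a priori bounds. Section~\ref{mult}, which is not needed for the bounds, derives the multiplicity theorem from them.

\section{Main Results}\label{main}

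Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda_P\le\Lambda_P$, and fix $p>n$. As in \cite{NS}, we assume that for a.e.\ $x\in\Omega$
\begin{equation}\tag{M}\label{M}
0<\mu_1I\le M(x)\le\mu_2I,
\end{equation}
and that
\begin{equation}\tag{SC}\label{SC}
\begin{gathered}
\Mm(X-Y)-b(x)|\xi-\eta|\le F(x,r,\xi,X)-F(x,s,\eta,Y)\le\Mp(X-Y)+b(x)|\xi-\eta|,\\
F(\cdot,0,0,0)\equiv0,\qquad b,c,h\in L^\infty(\Omega),\qquad b\ge0,\qquad c\gneqq0 .
\end{gathered}
\end{equation}
This is their condition $(\mathrm{SC})_0$. We fix $\delta>0$ and a set $G\subset\Omega$ of positive measure on which $c\ge\delta$. Solutions belong to $C(\overline\Omega)$ and are understood in the $L^p$-viscosity sense.

\begin{teo}\label{apriori}
Let $\Omega$ be a bounded Lipschitz domain, assume \eqref{M} and \eqref{SC}, and let $0<\Lambda_1<\Lambda_2$. Then every solution $u$ of \Pl\ satisfies
$$
\|u^-\|_\infty\le C_1\quad\text{if }\lambda\in[0,\Lambda_2],\qquad\qquad
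\|u^+\|_\infty\le C_2\quad\text{if }\lambda\in[\Lambda_1,\Lambda_2].
$$
The constant $C_1$ depends only on $\mu_1$, $\Lambda_2$, $\operatorname{diam}\Omega$ and bounds for $\|b\|_\infty,\|c\|_\infty,\|h\|_\infty$. The constant $C_2$ depends in addition on $n,p,\lambda_P,\Lambda_P,\mu_2,\Lambda_1,\Omega,\delta$ and $G$.
\end{teo}

This is \cite[Theorem 2.1]{NS}, where it is also assumed that $\partial\Omega\in C^{1,1}$ and that $(P_0)$ has a strong solution.

\begin{rmk}
The list of dependences in \cite{NS} omits $\mu_2$ and refers only to the set where $c>0$. The proof there does use $\mu_2$ and the size of $c$, and both appear in the later version \cite[Section 4]{NSS}. The set $\{c>0\}$ alone cannot suffice. Indeed, let $(\lambda_1,\varphi_1)$ be the first Dirichlet eigenpair of $-\Delta$. Then $u=\ln(1+t\varphi_1)$ solves $-\Delta u=cu+|Du|^2$ with $c=\lambda_1(1-e^{-u})/u$. Here $c>0$ in $\Omega$ and $\|c\|_\infty=\lambda_1$ for all $t>0$, while $\max u\to\infty$ as $t\to\infty$.
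\end{rmk}

For the multiplicity theorem we take $\partial\Omega\in C^{1,1}$ and write $F[u]=F(x,u,Du,D^2u)$. A \emph{strong} solution belongs to $W^{2,p}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ and satisfies the equation a.e. We use the following hypotheses from \cite{NS}.
\begin{itemize}
\item[$(H_\beta)$] For all $x_0\in\overline\Omega$ and $r\le r_0$ we have $r^{-n}\int_{B_r(x_0)\cap\Omega}\beta_F(x,x_0)^p\,dx\le\theta_0^p$. Here $r_0>0$, $\theta_0$ is the small constant required by the regularity theory of \cite{N}, and
$$\beta_F(x,x_0)=\sup_X\frac{|F(x,0,0,X)-F(x_0,0,0,X)|}{1+\|X\|}.$$
\item[$(H_0)$] The problem $(P_0)$ has a strong solution $u_0$.
\item[$(H_1)$] For each $f\in L^p(\Omega)$ the problem $-F[u]=f$, $u|_{\partial\Omega}=0$, has a unique solution.
\end{itemize}
Let $E=\{u\in C^1(\overline\Omega):u|_{\partial\Omega}=0\}$. For $u,v\in E$ we write $u\ll v$ if $u<v$ in $\Omega$ and $\partial_\nu u<\partial_\nu v$ on $\partial\Omega$, where $\nu$ is the inner normal.

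\begin{teo}\label{multiplicity}
Let $\partial\Omega\in C^{1,1}$, and assume \eqref{M}, \eqref{SC}, $(H_\beta)$, $(H_0)$ and $(H_1)$.
\begin{enumerate}
\item For $\lambda\le0$ there is a solution $u_\lambda$ of \Pl, and $u_\lambda\to u_0$ in $E$ as $\lambda\to0^-$. The set of solutions $(\lambda,u)\in[0,\infty)\times E$ has an unbounded component $\mathcal C^+$ which meets $\{\lambda=0\}$ exactly at $u_0$.
\item Either $\mathcal C^+$ projects onto $[0,\infty)$, or it contains a sequence $(\lambda_k,u_k)$ with $\lambda_k\to0^+$ and $\max u_k\to\infty$.
\item There is $\bar\lambda\in(0,\infty]$ such that for $0<\lambda<\bar\lambda$ the problem \Pl\ has two distinct solutions $u_{\lambda,1},u_{\lambda,2}$, with $u_{\lambda,1}\to u_0$ in $E$ and $\max u_{\lambda,2}\to\infty$ as $\lambda\to0^+$. If $\bar\lambda<\infty$, then $(P_{\bar\lambda})$ has a solution, which is unique if $F$ is convex in $(r,\xi,X)$.
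\item If all solutions of the problems \Pl\ are strong, then $u_\lambda$ is unique for $\lambda\le0$, and the solutions in 3 can be chosen so that $u_{\lambda,1}\ll u_{\lambda,2}$.
\end{enumerate}
\end{teo}

This is \cite[Theorem 2.3]{NS}. The assumption in part 4 follows from their hypothesis $(H_2)$. They state part 1 under a weaker structure condition, for which see Remark~\ref{weaker}. We do not revisit their further results for $u_0$ of one sign.

\section{Preliminaries}\label{prel}

A continuous function $u$ satisfies $\mathcal G(x,u,Du,D^2u)\le0$ in the $L^p$-viscosity sense if the following holds. Whenever $\mathcal O$ is open, $\varepsilon>0$, and $\phi\in W^{2,p}_{\rm loc}(\mathcal O)$ satisfies $\mathcal G(x,u,D\phi,D^2\phi)\ge\varepsilon$ a.e.\ in $\mathcal O$, the function $u-\phi$ has no local minimum in $\mathcal O$. The opposite inequality is defined symmetrically. If $\mathcal G$ is continuous, testing with $\phi\in C^2$ shows that $u$ is also a viscosity supersolution in the usual sense. Only this usual notion is needed in Lemmas~\ref{growth} and \ref{exp} and in Proposition~\ref{flat}.

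We say that a property holds \emph{on a fraction $\sigma$} of a ball $B$ if it holds on a subset of measure at least $\sigma|B|$.

\begin{lem}[Growth lemma]\label{growth}
For each $\sigma\in(0,1)$ there is $\theta=\theta(n,\lambda_P,\Lambda_P,\sigma)\in(0,1)$ with the following property. If $v\ge0$ and $\Mm(D^2v)\le\theta r^{-2}$ in $B_{2r}(y)$, and $v\ge1$ on a fraction $\sigma$ of $B_r(y)$, then $v\ge\theta$ in $B_r(y)$.
\end{lem}

\begin{proof}
The interior weak Harnack inequality \cite[Theorem 4.8(1)]{CC}, written for balls, gives $\varepsilon>0$ and $C\ge1$, depending only on $n,\lambda_P,\Lambda_P$, such that
$$
\sigma^{1/\varepsilon}\le\Big(\frac1{|B_r|}\int_{B_r(y)}v^\varepsilon\Big)^{1/\varepsilon}\le C\Big(\inf_{B_r(y)}v+\theta\Big).
$$
Take $\theta=\sigma^{1/\varepsilon}/(2C)$.
\end{proof}

The second quoted result is \cite[Corollary 3.10]{CCKS}. If $B$ is a ball and $f\in L^p(B)$, there is $\psi\in W^{2,p}_{\rm loc}(B)\cap C(\overline B)$ such that
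\begin{equation}\label{psi}
\Mm(D^2\psi)=-f\ \text{ a.e.\ in }B,\qquad\psi=0\ \text{ on }\partial B.
\end{equation}
If $f\gneqq0$, then $\psi\ge0$ by the maximum principle and $\psi\not\equiv0$, so $\max\psi>0$.

\begin{lem}[Exponential changes]\label{exp}
Let $m,N>0$ and $t\in\R$.
\begin{itemize}
\item[(i)] If $\Mm(D^2u)+m\Lambda_P|Du|^2\le N$, then $v=\min\{e^{m(u-t)},1\}$ satisfies $\Mm(D^2v)\le mN$.
\item[(ii)] If $\Mp(D^2u)+m\lambda_P|Du|^2\ge-N$ and $u\le t$, then $z=\min\{2-2e^{m(u-t)},1\}$ satisfies $\Mm(D^2z)\le2mN$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\phi\in C^2$ touch $v$, or $z$, from below at a point. If $\phi=1$ there, then $\phi$ has a local maximum, so $\Mm(D^2\phi)\le0$. Otherwise, near that point, $\phi=e^{m(\eta-t)}$ in case (i) and $\phi=2-2e^{m(\eta-t)}$ in case (ii), where $\eta\in C^2$ touches $u$ from below and from above, respectively. At the contact point $e^{m(\eta-t)}\le1$ and
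$$
D^2e^{m(\eta-t)}=me^{m(\eta-t)}\big(D^2\eta+m\,D\eta\otimes D\eta\big).
$$
The claims follow from $\Mm(X+\xi\otimes\xi)\le\Mm(X)+\Lambda_P|\xi|^2$, $\ \Mp(X+\xi\otimes\xi)\ge\Mp(X)+\lambda_P|\xi|^2$ and $\Mm(-X)=-\Mp(X)$.
\end{proof}

Finally, let $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega_s=\{x\in\Omega:d(x)\ge s\}$. We need one property of a bounded Lipschitz domain. There are $s_0>0$ and $\Gamma\ge1$ such that, for $0<s\le s_0$,
\begin{equation}\label{geom}
\begin{gathered}
\text{each point of $\Omega$ is within distance $\Gamma s$ of $\Omega_s$, and}\\
\text{any two points of $\Omega_s$ are joined in $\Omega_s$ by a path of length at most $\Gamma$.}
\end{gathered}
\end{equation}
Indeed, near its boundary $\Omega$ is the region above a Lipschitz graph. Moving upwards by a small amount $t$ does not decrease $d$, and makes $d\ge t/C$. This gives the first assertion, and joins each point of $\Omega_s$, inside $\Omega_s$, to a fixed compact subset of $\Omega$. Since $\Omega$ is connected, the points of that subset are joined by paths of bounded length in a fixed larger compact subset.

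\section{A priori bounds}\label{bounds}

Set
$$
a=\frac{\mu_1}2,\qquad A=\mu_2+a,\qquad H=\|h\|_\infty+\frac{\|b\|_\infty^2}{4a},\qquad\gamma=\Lambda_2\|c\|_\infty .
$$
By \eqref{M}, \eqref{SC} and $b|\xi|\le a|\xi|^2+b^2/(4a)$, supersolutions and subsolutions of \Pl\ satisfy, respectively,
\begin{align}
\Mm(D^2u)+a|Du|^2&\le H-\lambda c(x)u,\label{super}\\
\Mp(D^2u)+A|Du|^2&\ge-H-\lambda c(x)u.\label{sub}
\end{align}
We use nothing else about the equation in this section.

\begin{prop}\label{below}
If $\lambda\in[0,\Lambda_2]$ and $u\in C(\overline\Omega)$ satisfies \eqref{super} with $u\ge0$ on $\partial\Omega$, then $u\ge-C_1$.
\end{prop}

\begin{proof}
Let $L=\|u^-\|_\infty$. The right-hand side of \eqref{super} is at most $H+\gamma L$. If $t>0$ and $at^2>H+\gamma L$, we may test with $\phi(x)=tx_1$, so $u-\phi$ attains its minimum on $\partial\Omega$. Hence $L\le t\operatorname{diam}\Omega$ for every such $t$. This gives $aL^2\le(\operatorname{diam}\Omega)^2(H+\gamma L)$, which bounds $L$.
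\end{proof}

The next proposition says that large solutions are flat.

\begin{prop}\label{flat}
Let $N\ge1$, and let $u\in C(\overline\Omega)$ satisfy $u\le0$ on $\partial\Omega$ and
$$
\Mm(D^2u)+a|Du|^2\le N,\qquad\Mp(D^2u)+A|Du|^2\ge-N\qquad\text{in }\Omega.
$$
Suppose that $K:=\max u>\ell:=\lambda_P(\ln2)/A$. Then
$$
u\ge K-C\sqrt N\quad\text{in }\Omega_{1/\sqrt N},
$$
where $C$ depends only on $n,\lambda_P,\Lambda_P,a,A$ and $\Omega$.
\end{prop}

\begin{proof}
Set $m_1=a/\Lambda_P$, $m_2=A/\lambda_P$, $q=2\Gamma+1$ and $\sigma=q^{-n}/2$, and take $\theta$ from Lemma~\ref{growth}. We work at the scale $r=\kappa/\sqrt N$, where $\kappa>0$ is fixed so that
$$
2\kappa\le\min\{1,s_0\},\qquad m_1\kappa^2\le\theta,\qquad2m_2q^2\kappa^2\le\theta .
$$

\emph{Step 1. There is $y_0\in\Omega_{2r}$ such that $u>K-\ell$ on half of $B_r(y_0)$.}

The function $z=\min\{2-2e^{m_2(u-K)},1\}$ is nonnegative, and $z<1$ exactly where $u>K-\ell$. In particular $z=1$ near $\partial\Omega$, and we extend it by $1$ outside $\Omega$. By Lemma~\ref{exp}(ii),
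$$
\Mm(D^2z)\le2m_2N\le\theta(qr)^{-2}\quad\text{in }\R^n.
$$
Now $z$ vanishes at a maximum point $x_0$ of $u$. So Lemma~\ref{growth} shows that
$$
|\{z=1\}\cap B_{qr}(x_0)|<\sigma|B_{qr}|=\tfrac12|B_r|.
$$
By \eqref{geom}, the ball $B_{qr}(x_0)$ contains a ball $B_r(y_0)$ with $y_0\in\Omega_{2r}$, and the claim follows.

\emph{Step 2. If $y\in\Omega_{2r}$ and $u\ge t$ on a fraction $\sigma$ of $B_r(y)$, then $u\ge t-\ell'$ in all of $B_r(y)$, where $\ell'=|\ln\theta|/m_1$.}

By Lemma~\ref{exp}(i), $v=\min\{e^{m_1(u-t)},1\}$ satisfies $\Mm(D^2v)\le m_1N\le\theta r^{-2}$ in $B_{2r}(y)$. Lemma~\ref{growth} gives $v\ge\theta$ in $B_r(y)$, which is the claim.

\emph{Step 3. Conclusion.}

Let $x\in\Omega_{1/\sqrt N}\subset\Omega_{2r}$. By \eqref{geom} there are points $y_0,y_1,\dots,y_k=x$ in $\Omega_{2r}$ with $|y_j-y_{j-1}|\le r$ and $k\le1+\Gamma/r$. Two consecutive balls $B_r(y_j)$ share a ball of radius $r/2$, hence a fraction $2^{-n}\ge\sigma$ of each. Starting from Step 1, we apply Step 2 in each ball in turn and obtain
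$$
u(x)\ge K-\ell-(k+1)\ell'\ge K-C\sqrt N.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{apriori}]
The lower bound is Proposition~\ref{below}. Let $\lambda\in[\Lambda_1,\Lambda_2]$ and $K=\max u$. Fix a ball $B=B_\rho(\bar x)$ with $\overline B\subset\Omega$ and $|B\cap G|>0$, and let $\psi$ solve \eqref{psi} with $f=\chi_G$. Neither $B$ nor $\psi$ depends on $u$ or $\lambda$.

We may assume that $K$ is large in terms of the data. Since $u\ge-C_1$, the right-hand sides of \eqref{super} and \eqref{sub} are bounded in absolute value by $N=(\gamma+1)K$. Proposition~\ref{flat} then gives
\begin{equation}\label{osc}
K/2\le K-C\sqrt K\le u\le K\quad\text{in }\overline B.
\end{equation}
By \eqref{super} it follows that
$$
\Mm(D^2u)\le H-\tau\chi_G\quad\text{in }B,\qquad\text{where }\tau=\Lambda_1\delta K/2.
$$
Set $\phi=\tau\psi+H'|x-\bar x|^2$ with $H'=(H+1)/(2n\lambda_P)$. As $\Mm$ is superadditive, $\Mm(D^2\phi)\ge H+1-\tau\chi_G$ a.e.\ in $B$. Hence $u-\phi$ attains its minimum over $\overline B$ on $\partial B$. Evaluating at a maximum point of $\psi$ and using \eqref{osc}, we get
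$$
\tfrac12\Lambda_1\delta K\max\psi\le\max_{\overline B}u-\min_{\partial B}u+H'\rho^2\le C\sqrt K+H'\rho^2 .
$$
Since $\max\psi>0$, this bounds $K$.
\end{proof}

\begin{rmk}
The set $G$ enters only through $B$ and $\max\psi$. To get a constant that depends on $G$ only through its measure, as in \cite{NSS}, fix $s$ with $|\Omega\setminus\Omega_s|\le|G|/2$ and cover $\Omega_s$ by finitely many balls of radius $s/2$ centred in $\Omega_s$. Take for $B$ the one that maximizes $|B\cap G|$. The quantitative strong maximum principle \cite[Theorem 1.1]{S2} then bounds $\max\psi$ from below by a constant times a power of $|B\cap G|$.
\end{rmk}

\section{Proof of the multiplicity theorem}\label{mult}

We follow the degree scheme of \cite{ACJT,DJ,NS}. Explicit homotopies to constant maps replace the truncated problems, minimal solutions and eigenvalue arguments used in \cite{NS}.

\subsection{Some auxiliary results}

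We quote the following facts from the general theory, as is done in \cite{NS}.
\begin{itemize}
\item[(F1)] The solution map $S:L^p(\Omega)\to E$ given by $(H_1)$ is continuous and sends bounded sets to precompact sets. A family of solutions of $-F[u]=\langle MDu,Du\rangle+f$, $u|_{\partial\Omega}=0$, is precompact in $E$ if $\|u\|_\infty$, $\|M\|_\infty$ and $\|f\|_p$ are bounded on it. These statements follow from the $C^{1,\alpha}$ estimate of \cite{N}, with the ABP estimate and the stability theorem \cite{KS,S1}.
\item[(F2)] For functions in $W^{2,p}_{\rm loc}$, the a.e.\ and viscosity senses agree \cite{KS}. If $F$ is convex in $X$, all solutions are strong \cite{N}.
\item[(F3)] Let $\Mm(D^2w)-\tilde b|Dw|\le f$ in an open set $U\subset\Omega$, with $\tilde b,f\in L^p$ and $w\ge0$ on $\partial U$. Then $w\ge-C\|f^+\|_p$ (ABP, \cite{KS}). If $U=\Omega$, $f=0$ and $w\in E$, then $w\equiv0$ or $w\gg0$ (strong maximum principle and Hopf lemma, \cite{S2}).
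\end{itemize}
The solutions of \Pl\ are the fixed points in $E$ of
$$
T_\lambda u=S\big(\lambda cu+\langle MDu,Du\rangle+h\big).
$$
Indeed, the gradients of $u\in E$ and of a test function are continuous and agree at a contact point. By (F1), this map and all homotopies below are completely continuous. We write $\deg(T,U)$ for the Leray--Schauder degree $\deg(I-T,U,0)$, and $\mathcal B_R$ for the ball of radius $R$ about $0$ in $E$.

\begin{lem}\label{comp}
Let $M$ be any bounded matrix and $h\in L^p(\Omega)$. Let $u\in E$ solve \Pl, and let $\beta\in C^1(\overline\Omega)$ be a strong supersolution, with $\beta\ge0$ on $\partial\Omega$.
\begin{itemize}
\item[(i)] If $\lambda\le0$, then $u\le\beta$. Likewise, $u$ lies above every strong subsolution in $C^1(\overline\Omega)$.
\item[(ii)] If $\lambda\ge0$, $\beta\in E$ and $u\le\beta$, then $u\equiv\beta$ or $u\ll\beta$.
\end{itemize}
\end{lem}

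\begin{proof}
Since $\beta\in W^{2,p}_{\rm loc}$, it may be added to test functions. By \eqref{SC}, $w=\beta-u$ therefore satisfies
\begin{equation}\label{lin}
\Mm(D^2w)-\tilde b|Dw|\le-\lambda cw,\qquad\tilde b=b+\|M\|_\infty(\|Du\|_\infty+\|D\beta\|_\infty).
\end{equation}
The right-hand side is nonpositive on $\{w<0\}$ in case (i), and on $\Omega$ in case (ii). Apply (F3). Subsolutions are treated symmetrically.
\end{proof}

\begin{lem}\label{degree}
Let $\lambda>0$. For all large $R$ the following hold.
\begin{itemize}
\item[(i)] $\deg(T_\lambda,\mathcal B_R)=0$.
\item[(ii)] If $\beta_1,\beta_2\in E$ are strong supersolutions of \Pl, neither of which is a solution, and $\mathcal O=\{u\in E:u\ll\beta_1,\ u\ll\beta_2\}$, then $\deg(T_\lambda,\mathcal O\cap\mathcal B_R)=1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Replace $h$ by $h+k$, $k\ge0$. By Theorem~\ref{apriori} and (F1), the solutions are bounded in $E$ for bounded $k$. So it suffices to show that there are none for large $k$. Any such solution is a supersolution of \Pl, so Proposition~\ref{below} gives
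$$
\Mm(D^2u)+a|Du|^2\le C-k,
$$
with $C$ independent of $k$. After a translation, $\overline{B_\rho(0)}\subset\Omega$. For $\phi=(2\Lambda_P/a)\ln(\rho^2-|x|^2)$ we compute
$$
\Mm(D^2\phi)+a|D\phi|^2=\frac{4\Lambda_P^2}a\Big(\frac{2|x|^2}{(\rho^2-|x|^2)^2}-\frac n{\rho^2-|x|^2}\Big),
$$
which is bounded below in $B_\rho(0)$. Since $u-\phi$ has an interior minimum in this ball, $k$ is bounded.

(ii) Let $g=\min_{i=1,2}(\lambda c\beta_i+\langle MD\beta_i,D\beta_i\rangle)\in L^\infty(\Omega)$, and consider the homotopy
$$
u\mapsto S\big(t\lambda cu+t\langle MDu,Du\rangle+(1-t)g+h\big),\qquad0\le t\le1 .
$$
For every $t$, each $\beta_i$ is a supersolution of the corresponding problem and is not a solution. By Lemma~\ref{comp}(ii), the fixed points in $\overline{\mathcal O}$ lie in $\mathcal O$.

These fixed points are bounded below uniformly in $t$. Indeed, (F3) gives $\|u^-\|_\infty\le C(t\|u^-\|_\infty+1)$, which suffices for $t\le t_0:=1/(2C)$. For $t\ge t_0$ we apply Proposition~\ref{below} with $t_0\mu_1$ in place of $\mu_1$. They also lie below $\beta_1$, so by (F1) they lie in $\mathcal B_R$ for large $R$. At $t=0$ the map is the constant $S(g+h)$, which belongs to $\mathcal O$ by both parts of Lemma~\ref{comp}. Hence the degree is $1$.
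\end{proof}

\subsection{Proof of Theorem~\ref{multiplicity}}

\emph{Part 1.} By (F1), $u_0\in E$. For $0\le t\le1$, it is a strong solution of
$$
-F[u]=t\langle MDu,Du\rangle+(1-t)\langle MDu_0,Du_0\rangle+h,\qquad u|_{\partial\Omega}=0,
$$
and by Lemma~\ref{comp}(i) it is the only solution. This homotopy joins $T_0$ to the constant map $u_0$. Hence
\begin{equation}\label{degone}
\deg(T_0,U)=1\quad\text{for every bounded open set }U\ni u_0 .
\end{equation}
Uniqueness for $(P_0)$ and (F1) also show that
\begin{equation}\label{conv}
\text{solutions of $(P_{\lambda_k})$ which are bounded in $L^\infty$ tend to $u_0$ in $E$ if $\lambda_k\to0$.}
\end{equation}

For $\lambda\le0$, the functions $u_0\pm\|u_0\|_\infty$ are a strong supersolution and a strong subsolution. So all solutions satisfy $\|u\|_\infty\le2\|u_0\|_\infty$, by Lemma~\ref{comp}(i). Homotopy in $\lambda$ and \eqref{degone} give a solution $u_\lambda$, and \eqref{conv} gives its limit. Finally, $T_0$ has a unique fixed point and its index is nonzero. By the Leray--Schauder continuation theorem (see \cite{R}), the component $\mathcal C^+$ of $(0,u_0)$ is therefore unbounded.

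\medskip
\emph{Part 2.} The projection of $\mathcal C^+$ is an interval containing $0$. If it is bounded, (F1) shows that $\|u_k\|_\infty\to\infty$ along some sequence $(\lambda_k,u_k)\in\mathcal C^+$. Theorem~\ref{apriori} then forces $\lambda_k\to0^+$ and $\max u_k\to\infty$.

\medskip
\emph{Part 3.} Let $U$ be the unit ball about $u_0$ in $E$. By \eqref{conv}, there are no solutions on $\partial U$ for small $\lambda$, so $\deg(T_\lambda,U)=1$. With Lemma~\ref{degree}(i), this gives solutions $u_{\lambda,1}\in U$ and $u_{\lambda,2}\notin\overline U$ for small $\lambda>0$. Their behaviour as $\lambda\to0^+$ follows from \eqref{conv} and Proposition~\ref{below}.

Let $\bar\lambda$ be the supremum of the numbers $\mu$ such that \Pl\ has at least two solutions for every $\lambda\in(0,\mu)$. If $\bar\lambda<\infty$, then Theorem~\ref{apriori} and (F1) let us pass to the limit and obtain a solution of $(P_{\bar\lambda})$.

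Suppose that $F$ is convex and that $(P_{\bar\lambda})$ has two distinct solutions. They are strong by (F2), and their average $\beta$ is a strong supersolution. It is not a solution, because $\xi\mapsto\langle M\xi,\xi\rangle$ is strictly convex. Lemma~\ref{degree}(ii), with $\beta_1=\beta_2=\beta$, gives a bounded open set on which $T_{\bar\lambda}$ has degree $1$. This degree persists for $\lambda$ near $\bar\lambda$. By Lemma~\ref{degree}(i) there are then two solutions for all such $\lambda$, contrary to the definition of $\bar\lambda$.

\medskip
\emph{Part 4.} Uniqueness for $\lambda\le0$ is Lemma~\ref{comp}(i). Let $0<\lambda<\bar\lambda$. Exchanging the labels if necessary, which does not happen for small $\lambda$, we may assume that $u_{\lambda,2}\le u_{\lambda,1}$ fails.

For $\varepsilon\in(0,1)$, both functions are strong supersolutions, and not solutions, of the problem with $h-\varepsilon$ in place of $h$. By Lemma~\ref{degree}(ii), that problem has a solution below both. Letting $\varepsilon\to0$, with Proposition~\ref{below} and (F1), we obtain a solution $v\le\min\{u_{\lambda,1},u_{\lambda,2}\}$ of \Pl. Since $v\not\equiv u_{\lambda,2}$, Lemma~\ref{comp}(ii) gives $v\ll u_{\lambda,2}$. We replace $u_{\lambda,1}$ by $v$. The new family is still bounded as $\lambda\to0^+$, so it still tends to $u_0$ by \eqref{conv}.\qed

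\begin{rmk}\label{weaker}
In \cite{NS}, part 1 is stated with $b,c,h\in L^p(\Omega)$, and with the terms $-d_0(x)\omega((r-s)^+)$ and $d_0(x)\omega((s-r)^+)$ added to the left and right sides of \eqref{SC}. Here $0\le d_0\in L^p(\Omega)$ and $\omega$ is a modulus of continuity. Given (F1), which they quote in that generality, our proof of part 1 applies unchanged. It does not use Theorem~\ref{apriori}, inequality \eqref{lin} still holds on $\{w<0\}$, and $u_0\pm\|u_0\|_\infty$ are still a supersolution and a subsolution because $F$ is nonincreasing in $r$.
\end{rmk}

\end{document}
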